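\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\procname}[1]{\bigskip\noindent{\it Procedure name:} {\tt #1}\par\smallskip\hrule height1pt\medskip}
\newcommand{\entry}[1]{\par\medskip\noindent{\it #1:} }
\begin{document}

\title{\bf Fast Streams of Pseudo-Differential Operators Applied to Integrable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lazy algorithms are given for products, inverses and roots of pseudo-differential operators over any differential algebra of characteristic zero, matrix coefficients included. The first $N$ terms take $O(N^2)$ derivations and additions, but only $N^{\gamma_0+o(1)}$ multiplications of coefficients, where $\gamma_0=2\omega^2/(2\omega+3)$ and $\omega$ is the exponent of matrix multiplication. Published bounds on $\omega$ give $\gamma_0<1.453$, and the recent bound $\omega\le 9/4$ gives $\gamma_0\le1.35$. We prove that $N^2/8-O(N)$ derivations are unavoidable, and that for many independent products the optimal exponent for multiplications is exactly $\omega-1$.
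\end{abstract}

\section{Introduction}

Most calculations with Lax operators come down to multiplying two pseudo-differential operators (PDO)
\begin{equation}
A=\sum_{i=0}^\infty a_i\,\partial^{\alpha-i}\;,\qquad B=\sum_{j=0}^\infty b_j\,\partial^{\beta-j}\;.\label{AB}
\end{equation}
If $D$ denotes differentiation of the coefficients, the terms of $AB=\sum_k c_k\partial^{\alpha+\beta-k}$ are
\begin{equation}
c_k=\sum_{i+j\le k}\binom{\alpha-i}{k-i-j}\,a_i\,D^{k-i-j}b_j\;.\label{leibniz}
\end{equation}
Brunelli \cite{brunelli}, following Seiler \cite{seiler}, represented such operators by streams, so that products, inverses and roots are expanded on demand and no truncation has to be chosen beforehand. His program evaluates (\ref{leibniz}) directly, which means $N(N+1)(N+2)/6$ summands for the first $N$ terms. It treats scalar coefficients, and leaves matrix and supersymmetric operators for later work. Here we ask how cheaply these streams can be produced.

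The classical way to save work is to obtain each operator $\partial^iB$ from the preceding one (see \cite[Section 2]{bcl}). This takes $O(N^2)$ operations on coefficients, of which order $N^2$ are multiplications. Faster methods are known when the coefficients are polynomials in $x$ \cite{vdh1,bcl,bbh}, and for skew polynomials over finite fields \cite{caruso,chenye,yecaoqiu}. They work inside the coefficients, and so they do not apply to the unknown fields of a Lax operator.\footnote{The Gelfand--Dickey hierarchies can also be computed without PDO \cite{jimenez}. That approach does not provide a general arithmetic.} The closest result that treats coefficients as indivisible is due to Puchinger and Wachter-Zeh \cite{pw}. For skew polynomials defined by an automorphism they obtain $O(N^{1.635})$ operations, by a reduction to the product of a $\sqrt N\times\sqrt N$ matrix with a $\sqrt N\times N$ matrix. The result of that product has $N^{3/2}$ entries, so no progress on matrix multiplication can bring this method below $N^{3/2}$. We know of no earlier subquadratic bound for a general derivation. The algorithms below go under $N^{3/2}$ multiplications, and they remain lazy.

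Some comments on the way we count are in order. Let $K$ be a field of characteristic zero and $R$ an associative $K$-algebra with unit, not necessarily commutative, with a $K$-linear derivation $D$. A {\em program} is a sequence of steps applied to the inputs and to constants from $K$. Each step is a {\em multiplication} $ab$, a {\em combination} $\lambda a+\mu b$ with $\lambda,\mu\in K$, or a {\em derivation} $Da$. The last two are called {\em linear operations}. Constants are free, as is usual in algebraic complexity \cite{bcs}. We count multiplications separately because, for differential polynomials and for matrices, they are the expensive steps. An algorithm is {\em lazy} if it delivers term $k$ after reading only the terms $0,\dots,k$ of its inputs, without knowing how many terms will be requested. With $\omega$ the exponent of matrix multiplication in characteristic zero, put
\[
\gamma_0=\frac{2\omega^2}{2\omega+3}\;.
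\]

\begin{theorem}\label{upper}
Let $\gamma>\gamma_0$. Over every $R$ there are lazy algorithms for
\begin{itemize}
\item[(a)] the product of two PDO;
\item[(b)] the inverse of a PDO whose leading coefficient is a unit;
\item[(c)] the $n^{\rm th}$ root, with leading coefficient $\rho$, of a PDO of order divisible by $n\ge2$ and with leading coefficient $\rho^n$, where $\rho$ is a central unit.
\end{itemize}
The units and their inverses are supplied with the input. For every $N$, the first $N$ terms cost $O(N^\gamma)$ multiplications and $O(N^2)$ linear operations. In (c) both bounds carry a factor $\log n$. The implied constants depend only on $\gamma$.
\end{theorem}

The bound $\omega<2.37134$ of \cite{alman} gives $\gamma_0<1.453$. The bound $\omega\le9/4$ of the preprint \cite{openai} gives $\gamma_0\le27/20$. None of our proofs depends on that preprint.

\begin{theorem}\label{lower}
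Consider programs, lazy or not, that are correct over all commutative $R$.
\begin{itemize}
\item[(a)] Let $n\ge2$ and $N\ge4n$. A program for the first $N$ terms of the $n^{\rm th}$ root of a monic PDO of order $n$ contains at least $(N-4n)(N-2n)/8$ derivations. The same bound, with $n=1$, holds for the product of two PDO of order $0$ and for the inverse of a monic PDO of order $0$.
\item[(b)] For $N\ge3$, a program for the first $N$ terms of $\kappa$ independent products of PDO of order $0$ contains at least $\frac18\kappa(N/2)^{\omega-1}$ multiplications.
\end{itemize}
Conversely, if $\kappa\ge N$ and $\gamma'>\omega-1$, these $\kappa$ products can be computed lazily over every $R$ with $O(\kappa N^{\gamma'})$ multiplications.
\end{theorem}

Thus the total number of operations in Theorem \ref{upper} is optimal up to a constant factor (for fixed $n$), and the exponent for multiplications is determined exactly when many products are computed together. For a single product the two exponents differ by $\gamma_0-(\omega-1)=(3-\omega)/(2\omega+3)\le1/7$. We do not close this gap.

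The plan of the paper is the following. Section 2 collects elementary facts about PDO and the results we quote. Section 3 contains the two devices behind the fast product, and Section 4 makes this product lazy. The procedures of Theorem \ref{upper} are specified in Section 5, and the lower bounds are proved in Section 6. Section 7 has examples from integrable models and Section 8 our conclusions.

\section{Pseudo Differential Operators}

The series (\ref{AB}), with integer $\alpha,\beta$ and coefficients in $R$, form an associative ring under (\ref{leibniz}); see \cite{dickey}. We call $\alpha$ the order of $A$ even when $a_0=0$. The first $N$ terms of a product depend only on the first $N$ terms of its factors.

Let $\Pm_m$ be the space of differential operators of order less than $m$. An element has a {\em left form} $\sum a_i\partial^i$, which is our default, and a {\em right form} $\sum\partial^i\tilde a_i$. From
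\[
\partial\,(a\,\partial^i)=a\,\partial^{i+1}+(Da)\,\partial^i\;,\qquad
(\partial^i a)\,\partial=\partial^{i+1}a-\partial^i(Da)\;,
\]
multiplication by $\partial$ on either side costs $O(m)$ linear operations in either form. By Horner's rule, a change of form costs $O(m^2)$.

For $t\in K$ we have $[\partial+t,a]=Da$. Hence
\[
A=\sum a_i\partial^i\;\longmapsto\;A^{[t]}=\sum a_i(\partial+t)^i
\]
is an automorphism of the ring of differential operators, and $(A^{[s]})^{[t]}=A^{[s+t]}$. On $\Pm_m$ it costs $O(m^2)$ linear operations.

Truncated products of PDO reduce to products in $\Pm_N$. By (\ref{leibniz}), the first $N$ terms $b'_j$ of $\partial^{\alpha-N+1}B$ cost $O(N^2)$ linear operations, whatever the value of $\alpha$. Put
\begin{equation}
\hat A=\sum_{i<N}a_i\partial^{N-1-i}\;,\qquad \hat B=\sum_{j<N}b'_j\partial^{N-1-j}\;.\label{hat}
\end{equation}
Since $A$ and $\hat A\,\partial^{\alpha-N+1}$ share their first $N$ terms, so do $AB$ and $\hat A\hat B\,\partial^{\alpha+\beta-2N+2}$.

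We quote three results. Recall that $2\le\omega<3$ and that $\omega$ is the same for all fields of characteristic zero \cite[Corollary 15.18]{bcs}.
\begin{itemize}
\item[(M)] Let $\tau>\omega$. Two $n\times n$ matrices over any $K$-algebra can be multiplied by forming $O(n^\tau)$ pairs of linear combinations of their entries, multiplying each pair, and combining the results linearly, with $O(n^\tau)$ combinations in all \cite[Proposition 15.1 and its proof]{bcs}.
\item[(S)] A bilinear algorithm for $\kappa$ independent products of $n\times n$ matrices, $n\ge2$, has at least $\kappa n^\omega$ multiplications. This is a case of Sch\"onhage's asymptotic sum inequality \cite[Theorem 15.11]{bcs}.
\item[(B)] For every $m$ there is a set $S\subset\{0,\dots,m-1\}$ with $|S|\ge m\,e^{-c\sqrt{\log m}}$, where $c$ is absolute, such that $s+s'=2s''$ with $s,s',s''\in S$ forces $s=s'=s''$ \cite{behrend}.
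\end{itemize}

\section{Pack and Split}

Fix $\tau$ with $\omega<\tau<3$. It is well known that a product in $\Pm_m$ can be read from a product of matrices of size $O(m)$ \cite{vdh1,bcl}. When the entries lie in $R$ this is wasteful, because one row of the result determines all the others. Our first device uses the spare rows to {\em pack} almost $m$ unrelated products into the same matrices. They are kept apart by a progression-free set, an idea taken from Coppersmith and Winograd \cite{cw}.

\begin{lemma}\label{pack}
Let $S$ be as in {\rm (B)} and let $A_s,B_s\in\Pm_m$ for $s\in S$. All the products $A_sB_s$ can be computed with $O(m^\tau)$ multiplications and $O(m^3)$ linear operations.
\end{lemma}

\begin{proof}
For $0\le i\le2m-2$ and $0\le j\le3m-3$ form
\[
F_i=\sum_{s\in S}(\partial+s)^iA_s^{[-s]}=\sum_{j=0}^{3m-3}f_{ij}\partial^j\;,\qquad
G_j=\sum_{s\in S}(\partial+s)^jB_s=\sum_{l=0}^{4m-4}g_{jl}\partial^l\;.
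\]
For each $s$ this needs one shift and $O(m)$ left multiplications by $\partial+s$, hence $O(m^3)$ linear operations altogether. Multiply the matrices $(f_{ij})$ and $(g_{jl})$ by (M). Row $i$ of the result lists the coefficients of
\[
H_i=\sum_jf_{ij}G_j=\sum_{s'\in S}F_i^{[s']}B_{s'}
=\sum_{s,s'\in S}(\partial+s+s')^iA_s^{[s'-s]}B_{s'}\;.
\]
Grouping by $t=s+s'$ we get
\[
H_i=\sum_{t=0}^{2m-2}(\partial+t)^iC_t\;,\qquad C_t=\sum_{s+s'=t}A_s^{[s'-s]}B_{s'}\;.
\]
By the defining property of $S$ we have $C_{2s}=A_sB_s$ for $s\in S$. It remains to recover the $C_t$.

For $i+j\le2m-2$ let $H_{i,j}=\sum_tt^j(\partial+t)^iC_t$. These operators have order $O(m)$ and satisfy
\[
H_{i,0}=H_i\;,\qquad H_{i,j+1}=H_{i+1,j}-\partial\,H_{i,j}\;.
\]
So $O(m^3)$ linear operations give all of them, and in particular the sums $H_{0,j}=\sum_tt^jC_t$ for $0\le j\le2m-2$. The Vandermonde matrix $(t^j)$ is invertible over $K$, and applying its inverse costs another $O(m^3)$ combinations.
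\end{proof}

To profit from Lemma \ref{pack} we must {\em split} one long product into many short ones. There are three ways of cutting operators into blocks, and we use them in succession. The first two are of the baby-step giant-step type used in \cite{pw}. Using all three is modelled on Strassen's bound $n^{2\omega/3}$ for the asymptotic rank of an $n\times n\times n$ tensor \cite{strassen88}.

\begin{lemma}\label{split}
Let $N=r^3m$. With $O(N^2)$ linear operations and no multiplications, a product in $\Pm_N$ reduces to the product of a $2r^2\times r^2$ matrix by an $r^2\times2r^2$ matrix, both with entries in $\Pm_m$.
\end{lemma}

\begin{proof}
Let $M=rh$ and $A,B\in\Pm_M$. Cutting the left or the right form of an operator into blocks of length $h$ expands it as $\sum_zE_z\partial^{hz}$ or as $\sum_x\partial^{hx}E_x$, with blocks in $\Pm_h$. This gives three identities.

(i) Write $A=\sum_{x<r}\partial^{hx}A_x$ and $B=\sum_{z<r}B_z\partial^{hz}$. Then
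\[
AB=\sum_{x,z}\partial^{hx}\,(A_xB_z)\,\partial^{hz}\;.
\]

(ii) Write $A=\sum_{y<r}A_y\partial^{hy}$ and $\partial^{hy}B=\sum_{z<2r}B_{yz}\partial^{hz}$. Then
\[
AB=\sum_z\Big(\sum_yA_yB_{yz}\Big)\partial^{hz}\;.
\]

(iii) Write $B=\sum_{y<r}\partial^{hy}B_y$ and $A\,\partial^{hy}=\sum_{x<2r}\partial^{hx}A_{xy}$. Then
\[
AB=\sum_x\partial^{hx}\Big(\sum_yA_{xy}B_y\Big)\;.
\]

Say that the product of a $u\times v$ by a $v\times w$ matrix has format $(u,v,w)$. Each identity reads $AB=\chi\big(\phi(A)\psi(B)\big)$, where $\phi,\psi,\chi$ are $K$-linear and $\phi(A),\psi(B)$ are matrices over $\Pm_h$. The formats are $(r,1,r)$, $(1,r,2r)$ and $(2r,r,1)$.

Each of the maps $\phi,\psi,\chi$ costs $O(M^2)$ linear operations. Indeed, all the $\partial^{hy}B$, or all the $A\partial^{hy}$, come from fewer than $M$ multiplications by $\partial$. The form is changed on $O(1)$ operators of order $O(M)$ and on $O(r^2)$ blocks of order less than $h$. Sums over $z$ need only additions. Sums over $x$ are evaluated last, by Horner's rule, with $O(M)$ multiplications by $\partial$.

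By linearity, for matrices $(A_{ij})$ and $(B_{jl})$ over $\Pm_M$,
\[
\sum_jA_{ij}B_{jl}=\chi\Big(\sum_j\phi(A_{ij})\psi(B_{jl})\Big)\;.
\]
The inner sums are the blocks of one product of block matrices. Hence the identities can be applied entry by entry, and the formats multiply.

Apply (i) with $M=N$, then (ii) with $M=N/r$, then (iii) with $M=N/r^2$. The successive formats are $(r,1,r)$, $(r,r,2r^2)$ and $(2r^2,r^2,2r^2)$. The three stages handle $O(1)$, $O(r^2)$ and $O(r^3)$ entries, and so they cost $O(N^2)$, $O(N^2)$ and $O(N^2/r)$.
\end{proof}

We now choose the block length so that splitting produces about as many short products as packing can hold.

\begin{proposition}\label{offline}
Let $\gamma>\gamma_0$. From the first $N$ terms of two PDO, the first $N$ terms of their product can be computed with $O(N^\gamma)$ multiplications and $O(N^2)$ linear operations, uniformly in the orders. If $\gamma'>\omega-1$ and $\kappa\ge N/2$, then $\kappa$ such products can be computed with $O(\kappa N^{\gamma'})$ multiplications.
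\end{proposition}

\begin{proof}
By (\ref{hat}) it is enough to multiply in $\Pm_N$. Choose $\tau\in(\omega,3)$ with $2\tau^2/(2\tau+3)<\gamma$, and put
\[
r=\big\lceil N^{1/(2\tau+3)}\big\rceil\;,\qquad m=\lceil N/r^3\rceil\;.
\]
Then $N\le r^3m=O(N)$, and both $m$ and $r^{2\tau}$ are $\Theta(N^{2\tau/(2\tau+3)})$.

Lemma \ref{split} leaves a product of matrices of size at most $2r^2$ over $\Pm_m$. By (M), this reduces to $O(r^{2\tau})=O(m)$ products in $\Pm_m$ and $O(m)$ combinations of operators of order less than $2m$. The factors of all these products are available before any of them is computed. We may therefore divide them into $O(m/|S|)=m^{o(1)}$ groups of at most $|S|$ products, and apply Lemma \ref{pack} to each group. The number of multiplications is at most
\[
m^{\tau+o(1)}=N^{2\tau^2/(2\tau+3)+o(1)}=O(N^\gamma)\;.
\]
The number of linear operations is $O(N^2)+m^{3+o(1)}$. This is $O(N^2)$, because $\tau<3$ implies $6\tau/(2\tau+3)<2$.

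For the second claim choose $\tau\in(\omega,3)$ with $\tau-1<\gamma'$, and apply Lemma \ref{pack} with $m=N$ to $O(\kappa/|S|)$ groups. This takes at most $\kappa N^{\tau-1+o(1)}$ multiplications.
\end{proof}

\section{Streams}

Proposition \ref{offline} needs all its input at once. For a recursive definition such as $X^2=L$ we need a product that reads its factors term by term. We adapt the on-line, or relaxed, multiplication of Fischer and Stockmeyer \cite{fs} and van der Hoeven \cite{vdh2}. One difference is that a pair $a_i,b_j$ contributes to every $c_l$ with $l\ge i+j$, and not just to $c_{i+j}$. The schedule must account for these infinite tails.

For $k\ge1$, the only summands of (\ref{leibniz}) that contain $a_k$ or $b_k$ are $a_0b_k$ and $a_kb_0$. Thus
\begin{equation}
c_k=c_k^*+a_0b_k+a_kb_0\;,\label{early}
\end{equation}
where the {\em early part} $c_k^*$ depends only on terms of index less than $k$.

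\begin{lemma}\label{online}
Let $\gamma>\gamma_0$. There is an algorithm whose step $k=1,2,\dots$ delivers $c_k^*$ using only the $a_i,b_j$ with $i,j<k$. The steps $k<N$ cost in total $O(N^\gamma)$ multiplications and $O(N^2)$ linear operations.
\end{lemma}

\begin{proof}
Write $A_{[u,v)}=\sum_{u\le i<v}a_i\partial^{\alpha-i}$, a PDO of order $\alpha-u$, and similarly for $B$. Call the coefficient of $\partial^{\alpha+\beta-l}$ in an operator its {\em position} $l$. We keep an accumulator for each position, initially zero.

At step $k$ let $h$ be the largest power of two dividing $k$, so that $k=h$ or $k\ge3h$. Put
\[
Z_k=\begin{cases}
A_{[0,h)}B_{[0,h)}\;,&k=h\;,\\[2pt]
A_{[k-h,k)}B_{[0,2h)}+A_{[0,2h)}B_{[k-h,k)}\;,&k\ge3h\;.
\end{cases}
\]
Only terms of index less than $k$ occur. The positions $k-h,\dots,k+h-1$ of $Z_k$ are the first $2h$ terms of at most two products, and we compute them by Proposition \ref{offline}. Add the positions $k,\dots,k+h-1$ to their accumulators, and deliver accumulator $k$.

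We claim that step $k$ adds exactly the summands $(i,j)$ of $c_l$ for which
\begin{equation}
k-h\le\max(i,j)<k\le l<k+h\;.\label{window}
\end{equation}
This is clear when $k=h$. When $k\ge3h$, the conditions (\ref{window}) and $i+j\le l$ give $\min(i,j)<2h\le k-h$. Such a summand therefore occurs in exactly one of the two products in $Z_k$. Conversely, every summand of these products has $k-h\le\max(i,j)<k$.

Now take a summand of $c_l^*$, so that $e=\max(i,j)<l$. Among the integers in $(e,l]$ there is a unique one, $k$, divisible by the highest power of two. It satisfies (\ref{window}), since otherwise $k-h$ or $k+h$ would be a multiple of $2h$ in $(e,l]$. Conversely, (\ref{window}) makes $k$ the only multiple of $h$ in $(e,l]$, so no other step qualifies. Every summand of $c_l^*$ is thus added exactly once, at a step $k\le l$, and nothing else is added.

Each power of two $h<N$ occurs in at most $N/h$ of the steps $k<N$. As $\gamma>\gamma_0>1$, the totals are
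\[
\sum_h\frac Nh\,O(h^\gamma)=O(N^\gamma)\;,\qquad\sum_h\frac Nh\,O(h^2)=O(N^2)\;.\qedhere
\]
\end{proof}

The schedule does not depend on the data. For $\kappa\ge N$ independent products we may run it in parallel and use the second part of Proposition \ref{offline} at each step. Since $\gamma'>1$, the same geometric sum gives $O(\kappa N^{\gamma'})$ multiplications. This proves the last assertion of Theorem \ref{lower}.

\section{The Program}

The following procedures prove Theorem \ref{upper}. Arguments and results are streams, and every computed term is stored. We specify the procedures mathematically; no implementation is reported.

\procname{fast\_product}
\entry{Feature} Returns the stream of $AB$.
\entry{Parameters} Two PDO $A$ and $B$.
\entry{Observation} Term $0$ is $a_0b_0$. When term $k\ge1$ is forced, we run step $k$ of Lemma \ref{online}, force $a_k$ and $b_k$, and apply (\ref{early}). This adds $O(1)$ operations per term and proves part (a).

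\procname{fast\_inverse}
\entry{Feature} Returns the stream of $P^{-1}$.
\entry{Parameters} A PDO $P=\sum p_k\partial^{\alpha-k}$ and the element $p_0^{-1}$.
\entry{Observation} Let $Y=\sum y_k\partial^{-\alpha-k}$, and let $c_k^*$ be the early parts of $PY$. By (\ref{early}), the equation $PY=1$ is equivalent to
\[
y_0=p_0^{-1}\;,\qquad y_k=-p_0^{-1}\,(c_k^*+p_ky_0)\;,\quad k\ge1\;.
\]
Lemma \ref{online} supplies $c_k^*$ before $y_k$ is needed, so the recursion is well founded and costs one lazy product. Since $y_0$ is a unit, $Y$ also has a right inverse $Z$, and $P=PYZ=Z$. Hence $Y$ is a two-sided inverse. This proves part (b).

\procname{fast\_root}
\entry{Feature} Returns the stream of the $n^{\rm th}$ root $X=\sum x_k\partial^{\alpha/n-k}$ of $P$ with $x_0=\rho$.
\entry{Parameters} A PDO $P$ of order $\alpha$, a divisor $n\ge2$ of $\alpha$, and a central unit $\rho$ with $\rho^n=p_0$, together with $\rho^{-1}$.
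\entry{Observation} Binary powering gives a chain of $O(\log n)$ exponents from $1$ to $n$, in which each $\nu>1$ is the sum of two earlier members $\nu'$ and $\nu''$. For each such $\nu$ we run Lemma \ref{online} on $X^{\nu'}X^{\nu''}$, and call the early parts $c^*_{\nu,k}$. Define
\[
\varepsilon_{1,k}=0\;,\qquad
\varepsilon_{\nu,k}=c^*_{\nu,k}+\rho^{\nu'}\varepsilon_{\nu'',k}+\rho^{\nu''}\varepsilon_{\nu',k}\;.
\]
Term $0$ of $X^\nu$ is $\rho^\nu$. Since $\rho$ is central, (\ref{early}) and induction along the chain show that term $k\ge1$ of $X^\nu$ is
\begin{equation}
\nu\rho^{\nu-1}x_k+\varepsilon_{\nu,k}\;.\label{powerterm}
\end{equation}
Therefore $X^n=P$ is equivalent to
\begin{equation}
x_k=\frac1n\,\rho^{1-n}\,(p_k-\varepsilon_{n,k})\;,\quad k\ge1\;.\label{rootterm}
\end{equation}
When term $k$ is forced, we first obtain all the $c^*_{\nu,k}$, which use only terms of index less than $k$. We then compute the $\varepsilon_{\nu,k}$, then $x_k$ from (\ref{rootterm}), and finally term $k$ of each $X^\nu$ from (\ref{powerterm}). The cost is that of $O(\log n)$ lazy products. This proves part (c).

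\procname{fast\_power}
\entry{Feature} Returns the stream of $P^{m/n}$.
\entry{Parameters} Those of {\tt fast\_root}, and an integer $m\ne0$.
\entry{Observation} We take the root, invert it if $m<0$, and apply binary powering. The cost is that of $O(\log(n|m|))$ lazy products.

\section{Lower Bounds}

\subsection{Derivations}

We prove Theorem \ref{lower}(a) by linearizing a program around operators with constant coefficients. Derivations then behave like the delay elements of a linear system, and their number is bounded below by its McMillan degree \cite{kailath}. The argument is short, so we give it in full.

Let $\mathcal M$ be the free $K[q]$-module with basis $e_1,\dots,e_{N-1}$. Take $R=K\oplus\mathcal M$ with $\mathcal M^2=0$, and let $D$ be zero on $K$ and multiplication by $q$ on $\mathcal M$. This is a commutative differential algebra. We use inputs whose $\mathcal M$-parts are zero or are basis vectors. The $\mathcal M$-parts of the output terms $1,\dots,N-1$ are then the entries of $We$, where $e=(e_j)$ is a column and $W$ is a square matrix over $K[q]$.

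\begin{lemma}\label{minor}
If the program contains $g$ derivations, every minor of $W$ has degree at most $g$ in $q$.
\end{lemma}

\begin{proof}
For $\lambda,\lambda'\in K$ and $v,v'\in\mathcal M$, the $\mathcal M$-part of $(\lambda+v)(\lambda'+v')$ is $\lambda v'+\lambda'v$. Hence the $\mathcal M$-part of every value is a $K$-linear combination of the $e_j$ and of the results of the derivations performed so far. If $z$ is the column of these $g$ results, then
\[
z=q(Fz+Ge)\;,\qquad We=Hz+Je\;,
\]
with $F,G,H,J$ matrices over $K$ and $F$ strictly lower triangular. So $W=J+qH(1-qF)^{-1}G$. Let $W'$ be a square submatrix of $W$, and let $G',H',J'$ be the corresponding submatrices. Since $\det(1-qF)=1$,
\[
\det W'=\det\begin{pmatrix}1-qF&-qG'\\H'&J'\end{pmatrix}.
\]
Only $g$ rows of this matrix involve $q$, each with degree at most one.
\end{proof}

Let $E=\sum_{j=1}^{N-1}e_j\partial^{-j}$. We pass to symbols by replacing $\partial$ with $\xi$ in the left form. If $U$ and $V$ have constant coefficients and $E'$ has coefficients in $\mathcal M$, the symbol of $U(\partial)E'V(\partial)$ is $U(\xi+q)V(\xi)E'(\xi)$, expanded in powers of $\xi^{-1}$. For an integer $r\ge1$ put $U(\xi)=1+\xi^{-r}$ and $X(\xi)=\xi+\xi^{-r}$. We choose the inputs as follows.

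\smallskip\noindent{\em Product.} Multiply $U(\partial)$ by $1+E$. The $\mathcal M$-part of the result has symbol $t\,E$, where $t=U(\xi+q)$.

\smallskip\noindent{\em Inverse.} Invert $U(\partial)+E$. The result is $U(\partial)^{-1}-E'$ with $E=U(\partial)E'U(\partial)$. So $E=t\,E'$ for symbols, where $t=U(\xi+q)U(\xi)$.

\smallskip\noindent{\em Root.} Take the root of $X(\partial)^n+E\,\partial^n$. The result is $X(\partial)+E'\partial$ with $E=t\,E'$ for symbols, where
\[
t=\xi^{1-n}\sum_{i=0}^{n-1}X(\xi+q)^iX(\xi)^{n-1-i}\;.
\]

Expand $t=\sum_{k\ge0}t_k\xi^{-k}$, and let $T=(t_{i-j})_{1\le i,j\le N-1}$, with $t_k=0$ for $k<0$. In the three cases $W$ is $T$, $-T^{-1}$ and $T^{-1}$. The diagonal entry $t_0$ is $1$ or $n$, so $\det T$ is a nonzero constant. By Jacobi's theorem on complementary minors, the minors of $T$ are constant multiples of minors of $T^{-1}$. In every case, then, Lemma \ref{minor} bounds the degrees of the minors of $T$ by $g$.

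Set $n=1$ in the first two cases. As a rational function of $\xi$ over $K(q)$, $t$ has poles only at $-q$ and $0$. At $-q$ it has leading part $c\,(\xi+q)^{-d}$, where, in the three cases,
\[
d=r,\ \ r,\ \ (n-1)r\;,\qquad c=1,\ \ 1+(-q)^{-r},\ \ (-q)^{1-n}\;.
\]
Thus $\deg_qc=1-n$. At $0$ the order of the pole is at most $d+n-1$.

Choose $r$ as large as possible with $d\le N/4$, so that $d>N/4-n$, and put $l=N-2d$. As $N\ge4n$, we have $l\ge d+n$. For $k\ge l$ the function $\xi^{k-1}t$ is regular at $0$, and therefore
\[
t_k=\mathop{\rm res}_{\xi=-q}\xi^{k-1}t\;.
\]
The rows $l+d+i$ and columns $d-j$ of $T$, for $0\le i,j<d$, give the minor $\Delta=\det(t_{l+i+j})$. This is the Gram determinant, in the basis $\xi^i$, of the bilinear form
\[
(f_1,f_2)\longmapsto\mathop{\rm res}_{\xi=-q}\xi^{l-1}\,t\,f_1f_2
\]
on polynomials of degree less than $d$. The change to the basis $(\xi+q)^i$ has determinant one. In the new basis the entry $(i,j)$ vanishes for $i+j\ge d$, and it equals $(-q)^{l-1}c$ for $i+j=d-1$. Hence $\Delta=\pm(q^{l-1}c)^d$, and
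\[
g\ge\deg\Delta=d\,(l-n)\ge\Big(\frac N4-n\Big)\Big(\frac N2-n\Big)\;.
\]
This proves Theorem \ref{lower}(a).

\subsection{Multiplications}

For part (b) we encode matrices as operators, as in \cite{bcl} (compare \cite{chenye}), and extract quadratic parts, as in \cite{strassen73}. Let $n=\lceil N/2\rceil$. For $A,B\in\Pm_n$ we have
\[
AB=\partial^{n-1}\,(\partial^{1-n}A)\,(B\,\partial^{1-n})\,\partial^{n-1}\;.
\]
The two middle factors have order $0$, and $AB$ has at most $2n-1\le N$ terms. Multiplication by a power of $\partial$ needs only linear operations. So a program as in (b) with $g$ multiplications yields a program for $\kappa$ products in $\Pm_n$, again with $g$ multiplications.

Take $\kappa$ pairs of $n\times n$ matrices whose entries are independent indeterminates. Let $R$ be the ring of Laurent polynomials in $x$ over the polynomial ring in these entries, with $D=x\,d/dx$. Let $\ell_0,\dots,\ell_{n-1}$ be the Lagrange polynomials for the nodes $0,\dots,n-1$. To a matrix $(Y_{ij})_{0\le i,j<n}$ attach the operator
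\[
\sum_{i,j}Y_{ij}\,x^{i-j}\,\ell_j(\partial)\in\Pm_n\;.
\]
When $\partial$ acts as $D$, it sends $x^j$ to $\sum_iY_{ij}x^i$ for $0\le j<n$. The entries of the $\kappa$ matrix products are therefore $K$-linear combinations of the coefficients, with respect to $x$, of the outputs of the program.

Grade all values by their degree in the indeterminates. By induction along the program:
\begin{itemize}
\item the parts of degree $0$ lie in $K$;
\item the parts of degree $1$ involve only powers $x^e$ with $|e|<n$;
\item the parts of degree $2$ are $K[D]$-linear combinations of $f_1f_1',\dots,f_gf_g'$, where $f_\nu$ and $f'_\nu$ are the parts of degree $1$ of the operands of the $\nu^{\rm th}$ multiplication.
\end{itemize}
The derivation $D$ only rescales the coefficient of each $x^e$. The coefficients of $f_\nu f'_\nu$ are linear combinations of its values at $4n-3$ distinct nonzero points of $K$, and each such value is a product of two linear forms in the indeterminates.

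So all entries of the matrix products lie in the span of $g(4n-3)$ products of linear forms. Keep only the monomials that contain one entry of a first factor and one entry of a second factor. This gives a bilinear algorithm with at most $2g(4n-3)$ multiplications. By (S) we get $8gn\ge\kappa n^\omega$, which completes the proof of Theorem \ref{lower}.

\section{Examples}

For a Lax operator $L$ of order $n$, the flows and conserved densities are \cite{dickey}
\[
\frac{\partial L}{\partial t_k}=[(L^{k/n})_+,L]\;,\qquad {\rm Res}\,L^{k/n}\;.
\]
Both $(L^{k/n})_+$ and the residue lie in the first $k+2$ terms of $L^{k/n}$. For fixed $n$ and any $\gamma>\gamma_0$, our procedures produce them with $O(k^\gamma)$ multiplications and $O(k^2\log k)$ linear operations. The short calculations below were done by hand to illustrate the recursions. A prime stands for $D$.

\subsection{The Matrix KdV Hierarchy}

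Let $L=\partial^2+u$, where $u$ need not commute with its derivatives. Equation (\ref{rootterm}) becomes $x_k=(p_k-c_k^*)/2$, with $x_0=1$. Steps 1 and 2 of Lemma \ref{online} deposit only zeros, so $x_1=0$ and $x_2=u/2$. Step 3 deposits $x_2'$ at position 3. Step 4 deposits $x_3'+x_2^2$ at position 4 and $x_2x_3+x_3x_2-x_2x_2'$ at position 5, as well as contributions to positions 6 and 7. Step 5 adds $x_4'$ to position 5. Hence
\[
L^{1/2}=\partial+\frac u2\,\partial^{-1}-\frac{u'}4\,\partial^{-2}+\frac{u''-u^2}8\,\partial^{-3}
+\frac{4uu'+2u'u-u'''}{16}\,\partial^{-4}+\cdots\;.
\]
For scalar $u$ this is the expansion given in \cite{brunelli}.

\subsection{The Harry Dym Hierarchy}

For $L=w^{-1}\partial^2$ with scalar $w$ we take $\rho=w^{-1/2}$. The early parts are $c_1^*=\rho\rho'$ and $c_2^*=\rho x_1'+x_1^2$. From (\ref{rootterm}) we find $x_1=-\rho'/2$ and
\[
{\rm Res}\,L^{1/2}=x_2=\frac{\rho''}4-\frac{\rho'^2}{8\rho}=\frac{5w'^2-4ww''}{32\,w^{5/2}}\;,
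\]
which is the second conserved density listed in \cite{brunelli}.

\subsection{The Supersymmetric KP Hierarchy}

Let $R$ be a superalgebra with parity automorphism $\sigma$ and an odd derivation $\delta$, and put $D=\delta^2$. A supersymmetric PDO has the form $A_0+A_1\mathcal D$, where $A_0,A_1$ are ordinary PDO over $R$, $\mathcal D^2=\partial$ and $\mathcal Da=\sigma(a)\mathcal D+\delta(a)$. Both $\sigma$ and $\delta$ commute with $D$, and we let them act on PDO term by term. Then
\begin{align*}
(A_0+A_1\mathcal D)(B_0+B_1\mathcal D)={}&A_0B_0+A_1\big(\delta B_0+(\sigma B_1)\partial\big)\\
&+\big(A_0B_1+A_1(\sigma B_0+\delta B_1)\big)\mathcal D\;.
\end{align*}
Theorem \ref{upper} does not assume that $R$ is commutative, so four calls of {\tt fast\_product} multiply supersymmetric operators. Counting $\sigma$ and $\delta$ as linear operations, the bounds are unchanged. This covers the integer powers of the Lax operator that define the supersymmetric KP flows.

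\section{Conclusion}

Streams of PDO can be multiplied, inverted and raised to fractional powers with fewer than $N^{3/2}$ multiplications of coefficients for $N$ terms, when $N$ is large, and with a total number of operations of optimal order. The same procedures serve for scalar and matrix coefficients, and the product extends to supersymmetric operators.

These results are asymptotic and they count operations in $R$. They do not measure the growth of expanded differential polynomials, and the matrix algorithms that give the best exponents are not practical. The lower bounds concern general inputs, and do not exclude shortcuts for a particular operator such as $\partial^2+u$. The main question left open is whether a single product can be computed with $N^{\omega-1+o(1)}$ multiplications. By Theorem \ref{lower}, no smaller exponent is possible.

\end{document}
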